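\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Qbar}{\overline{\Q}_2}
\newcommand{\Fbar}{\overline{\F}_2}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\o}{\otimes}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
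\newcommand{\LL}{\mathbb{L}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Schur}{\mathsf{S}}

\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Local systems on hyperelliptic moduli spaces in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cohomology of the moduli stack $\CH_{g,n}$ of pointed
hyperelliptic curves, with coefficients in a symplectic local system
$\VV_\lambda$, is the same in characteristics $2$ and $0$ in degrees less
than $g/68-6$, for all $n$ and $\lambda$. We deduce the ratios conjecture for
imaginary quadratic extensions of $\F_q(x)$, where $q$ is a large power of
$2$ and the denominators are kept away from the critical line.
\end{abstract}

\maketitle

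\section{Introduction}

Let $\CH_{g,n}$, $g\ge2$, be the moduli stack of smooth hyperelliptic curves
of genus $g$ with $n$ distinct marked points. It is smooth over $\Z$. The
first $\ell$-adic cohomology of the universal curve is a symplectic local
system $\VV$ of rank $2g$. A partition $\lambda$ of length $l(\lambda)\le g$
determines an irreducible representation of $\SP(2g)$, hence a local system
$\VV_\lambda$, and there is a specialization map
$$
\spe : H^i(\CH_{g,n}\o\Qbar,\VV_\lambda) \longrightarrow
H^i(\CH_{g,n}\o\Fbar,\VV_\lambda) .
$$
At an odd prime, the corresponding map is bijective in every degree, because
admissible covers provide a normal crossings compactification. At the prime
$2$, the hyperelliptic involution is wild, and the conclusion fails:
Bergstr\"om \cite{Bergstrom} found that the point counts of $\CH_{3,6}$ are
given by different formulas for even and odd $q$. Our main result is that the
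failure is confined to high degrees.

\begin{theorem} \label{main}
For all $n$ and $\lambda$, the map $\spe$ is bijective if $i<g/68-6$.
\end{theorem}

The range depends on neither $n$ nor $\lambda$. In characteristic $0$, Miller,
Patzt, Petersen and Randal-Williams \cite{MPPR} proved homological stability
for hyperelliptic mapping class groups in a range independent of $\lambda$,
and Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW} calculated the
stable homology. We use both results, and Theorem~\ref{main} makes them
available in the one characteristic which these papers exclude.

It is instructive to begin with constant coefficients. Let $B_d$ be the affine
space of equations $y^2+h(x)y=f(x)$, with $h$ monic of degree $d$ and
$\deg f<2d$, and let $B_d^\circ$ be the open subset of smooth curves, which
have genus $d-1$. Every equation is obtained from a smooth one by a unique
substitution $y=c(x)y'+v(x)$, with $c$ monic and $\deg v<\deg c$. Thus
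$$
q^{3d} = \sum_{e=0}^d q^{2e}\,|B^\circ_{d-e}(\F_q)| ,
$$
and $|B_d^\circ(\F_q)|=q^{3d}-q^{3d-1}$ for $d\ge1$, whether $q$ is even or
odd. The same stratification compares cohomology with coefficients in
$\VV_\lambda$ when $d$ is large relative to $|\lambda|$ (Lemma~\ref{sieve}).
It gives no information for larger $\lambda$.

To reach all $\lambda$, we degenerate to the curves $y(y+h)=0$, which are the
fixed points of nothing more than a choice of $d$ roots of $h$. The cohomology
of $B_d^\circ$ is that of a complex of sheaves on the space of these
polynomials, and we stratify this space by the multiplicities of the roots.
Near a simple or double root, only curves of genus $0$ and $1$ are involved,
and their moduli spaces have good reduction at $2$. We are unable to calculate
the contribution of a root of multiplicity $c\ge3$, but perversity shows that
it raises the cohomological degree by at least $c-1$. This is enough to carry
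two statements from characteristic $0$ to characteristic $2$: a vanishing
theorem when $\lambda$ has many rows, and a stability theorem when it has few.
The degree estimate plays the part of the standard connectivity estimate of
Galatius, Kupers and Randal-Williams \cite{GKRW}.

Uniformity in $\lambda$ is what is needed for averages of ratios of
$L$-functions. In Section~5, we prove for large even $q$ the analogue of
Wang's theorem \cite{Wang} on the ratios conjecture.

Throughout, $\ell$ is an odd prime, cohomology has coefficients in $\Ql$, and
Tate twists are omitted. We write $R$ for the strict henselization of $\Z_2$,
and $\Rbar$ for its integral closure in $\Qbar$. The base is $R$, $\Fbar$ or
$\Qbar$. For a lisse sheaf on a smooth $R$-stack $Y$, we have
$H^*(Y\o\Rbar)=H^*(Y\o\Qbar)$, and $\spe$ is restriction to $Y\o\Fbar$. The
space of $m$ distinct ordered points of $\A^1$ is denoted $\Conf_m$.

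We call a morphism of complexes \emph{$t$-connected} if it is injective on
$H^i$ for $i<t$ and surjective for $i<t-1$. Its shift by $[-s]$ is then
$(t+s)$-connected. By the five lemma, a morphism of distinguished triangles
which is $t$-connected on the two outer terms is $t$-connected on the middle
term.

\section{The space of hyperelliptic equations}

For $u=(h,f)\in B_d\cong\A^{3d}$, $d\ge0$, let $C_u$ be the double cover of
$\PP^1$ with equation $y^2+hy=f$. It is \'etale away from the roots of the
monic polynomial $\Delta=h^2+4f$, and has two points $y/x^d=0,-1$ above
$\infty$. For $d\ge1$, the first cohomology groups of $C_u$ and of its affine
part form lisse sheaves $\VV$ and $\EE$ on $B_d^\circ$, with an exact sequence
$$
0 \to \VV \to \EE \to \Ql \to 0 .
$$
Let $\LL_u$ be the anti-invariant part of the direct image on $\PP^1$ of the
constant sheaf on $C_u$. It is the extension by zero of a rank one local
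system on $\Delta\ne0$. The derived direct image of $\LL[1]$ along
$B_d^\circ\times\A^1\to B_d^\circ$ is $\EE$. The space $B_0=B_0^\circ$ is a
point, for which $\LL$ is constant. When $d\le1$, only $\lambda=0$ is allowed.

The substitutions $x\mapsto ax+b$, $y\mapsto a^dy+v(x)$, $\deg v<d$, form a
group $G_d$, which is an extension of $\Gm$ by a split unipotent group. The
subgroup $\Gm$ acts on $B_d$ with positive weights. We have
\begin{equation} \label{quotients}
B_1^\circ\cong\Gm\times\A^2 , \qquad [B_2^\circ/G_2]\cong\CM_{1,2} , \qquad
[B_{g+1}^\circ/G_{g+1}]\cong\CH_{g,1}\setminus\CW_g ,
\end{equation}
where $\CW_g$ is the ramification divisor of the universal curve. Indeed, an
unramified point determines the coordinate $x$ up to an affine substitution,
and its two values at infinity then determine $y$ up to the addition of $v$.

We will often use the following standard fact.

\begin{lemma} \label{contraction}
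Let $\Gm$ act linearly with positive weights on $\A^N$, over a strictly
henselian base, and let $F$ be an equivariant complex. Then
$R\Gamma(\A^N,F)$ maps isomorphically to the stalk of $F$ at the origin of the
closed fibre.
\end{lemma}
\begin{proof}
We may assume that $F$ vanishes on the zero section. The action extends to
$a:\A^1\times\A^N\to\A^N$, and $a^*F\cong j_!\Ql\boxtimes F$, where
$j:\Gm\to\A^1$. This complex has no cohomology, by homotopy invariance. Since
$a$ has a section, neither has $F$.
\end{proof}

\begin{lemma} \label{sieve}
The map $\spe$ is bijective on $H^i(B_d^\circ,\EE^{\o n})$ if $i<d-2n-1$.
\end{lemma}
\begin{proof}
For a sheaf on an $R$-scheme $Y$, let $\Phi(Y)$ be the cone of
$R\Gamma_c(Y\o\Fbar)\to R\Gamma_c(Y\o\Qbar)$. By Poincar\'e duality on the
$n$th fibre power of the affine curve, it suffices to show that
$\Phi(B_d^\circ\times\A^n)$, with coefficients $\bigotimes\LL(x_i)$, lies in
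degrees at most $5d+3n$. We stratify $\A^n$ by its diagonals, and prove by
induction on $d$ that $\Phi(B_d^\circ\times\Conf_p)$, with coefficients
$\bigotimes\LL(x_i)^{\o e_i}$, $e_i\ge1$, lies in degrees at most $5d+3p$. For
$d<p$, this holds for reasons of dimension.

For $d\ge p$, evaluation of $h$ and $f$ at the points $x_i$ makes
$B_d\times\Conf_p$ an affine bundle over $(\A^2)^p\times\Conf_p$. The sheaf is
pulled back from a product of sheaves on $\A^2$, each of which is a summand of
the direct image with compact supports of the constant sheaf on $\Conf_2$.
Hence $\Phi(B_d\times\Conf_p)=0$.

The substitution $y=cy'+v$, $\deg c=e$, defines a morphism
$$
B_{d-e}\times\A^{2e} \to B_d , \qquad
(h',f',c,v) \mapsto (ch'-2v,\,c^2f'+cvh'-v^2) .
$$
It is finite, since it is $\Gm$-equivariant and only the origin maps to the
origin. Its image is the locus where the ring of the affine curve has colength
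at least $e$ in its normalization, and $B_{d-e}^\circ\times\A^{2e}$ maps
bijectively, on geometric points, to the locus of colength $e$. Our sheaf pulls
back to the corresponding sheaf for $d-e$, extended by zero from the set where
all $c(x_i)\ne0$. The direct image with compact supports of the constant sheaf
along the variables $(c,v)$ has constant cohomology sheaves, in degrees at most
$4e$. Thus the strata with $e\ge1$ contribute in degrees at most $5d+3p-1$, and
the claim follows from the excision sequence.
\end{proof}

\subsection*{The product of two equations}
There is a commutative and associative product $B_a\times B_c\to B_{a+c}$,
$$
u_1u_2 = (h_1h_2,\,f_1h_2^2+f_2h_1^2+4f_1f_2) ,
$$
for which $\Delta=\Delta_1\Delta_2$. It comes from the group law which deforms
Artin--Schreier theory to Kummer theory \cite{SOS}. In characteristic $2$, it
is addition of the rational functions $f/h^2$, as in the factorization of
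zastava spaces \cite{FM}. By partial fractions, the product is \'etale at every
point where $f_1=f_2=0$ and $h_1$, $h_2$ are coprime.

The formula
\begin{equation} \label{y}
y = y_1(h_2+2y_2) + y_2h_1
\end{equation}
identifies the double covers $C_{u_1u_2}$ and $C_{u_1}$ after pullback to the
\'etale locus of $C_{u_2}\to\PP^1$. In particular, where $\Delta_1$ and
$\Delta_2$ are coprime, the product is smooth if and only if both factors are.
Along the locus $f_2=0$, $h_2(x)\ne0$, this \'etale cover has the section
$y_2=0$. We therefore have canonical isomorphisms
\begin{equation} \label{local}
\LL_{u_1u_2}\cong\LL_{u_1} , \qquad \LL_{u_2}\cong\Ql
\end{equation}
on an \'etale neighbourhood of this locus. They are compatible with
associativity, since $2y+h$ is multiplicative.

\begin{lemma} \label{split}
Let $a,c\ge1$, and let $T\subset B_a\times B_c$ be the locus where $f_1=f_2=0$,
$h_2=(x-z)^c$ and $h_1(z)\ne0$. Let $V$, $V_1$, $V_2$ be the first cohomology of
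$C_{u_1u_2}$, $C_{u_1}$, $C_{u_2}$, with coefficients in $\Lambda=\Z/\ell^r$.
There is an \'etale neighbourhood of $T$ on which, wherever the curves are
smooth, $V$ has a primitive section $v$ and a symplectic isomorphism
$$
v^\perp/\Lambda v \cong V_1\oplus V_2 .
$$
After shrinking the neighbourhoods, these data are compatible as $r$ varies.
\end{lemma}
\begin{proof}
Let $B=B_a\times B_c$, let $\eta$ be the spectrum of an algebraic closure of its
function field, let $\overline{B}$ be the normalization of $B$ in $\eta$, and
let $\overline{T}\subset\overline{B}$ be the inverse image of $T$. The possible
data form a finite \'etale cover of a dense open subset of $B$. Since $B$ is
normal, its direct image on $B$ is represented by an \'etale $B$-scheme, and a
section over $T$ is the same as a locally constant, Galois equivariant function
from $\overline{T}$ to the fibre at $\eta$. We construct such a function.

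For a sheaf on $\PP^1_\eta$, take its derived direct image on
$\PP^1_{\overline{B}}$, and restrict to $\PP^1_{\overline{T}}$. The local rings
of $\overline{B}$ are strictly henselian with generic point $\eta$, so this
operation takes $\Lambda$ to $\Lambda$, by smooth base change. Let $\Psi$,
$\Psi_1$, $\Psi_2$ be its values on $\LL_{u_1u_2}$, $\LL_{u_1}$, $\LL_{u_2}$. By
proper base change, their direct images under
$p:\PP^1_{\overline{T}}\to\overline{T}$ are the constant sheaves $V$, $V_1$,
$V_2$, placed in degree $1$.

Let $e$ be the inclusion of the locus $x=z$, and $e'$ that of its complement. By
\eqref{local}, we have $\Psi\cong\Psi_1$ and $\Psi_2\cong\Lambda$ away from
$x=z$, while $\Psi\cong\Psi_2$ and $\Psi_1\cong\Lambda$ near $x=z$. Set
$$
P_1 = R^1p_*\,e'_!e'^*\Psi , \qquad P_2 = R^1p_*\,e_*e^!\Psi .
$$
The two excision triangles, applied to $\Psi_1$ and $\Psi_2$, give exact
sequences $0\to\Lambda\to P_i\to V_i\to0$. In particular, $P_i$ is locally
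constant. The triangle
$e'_!e'^*\Psi\oplus e_*e^!\Psi\to\Psi\to e_*e^*Re'_*e'^*\Psi$ gives an exact
sequence
$$
P_1\oplus P_2 \to V \to \Lambda .
$$

The isomorphisms \eqref{local} come from isomorphisms of double covers, so they
respect the trace pairings $\LL\o\LL\to\Lambda$. The cup product on $P_i$ is
therefore induced both from $V$ and from $V_i$. Moreover, $P_1$ and $P_2$ are
orthogonal in $V$, since their supports are disjoint. Splitting the surjections
$P_i\to V_i$ at a point of $\overline{T}$, we obtain an orthogonal decomposition
$V=V_1\oplus V_2\oplus H$, with $H$ symplectic of rank $2$. The two kernels
$\Lambda$ span an isotropic submodule $L\subset H$, and $H/L$ embeds in
$\Lambda$. Hence $L$ is a summand of rank one, the image of $P_1\oplus P_2$ is
$L^\perp$, and $L^\perp/L$ is canonically $V_1\oplus V_2$. Take for $v$ the image
of the generator of the first kernel if it is primitive, and that of the second
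otherwise. These data are locally constant, equivariant, and compatible with
reduction of the coefficients.
\end{proof}

By a \emph{germ} along $T$, we mean a compatible system of sheaves modulo
$\ell^r$, defined on the smooth loci of \'etale neighbourhoods of $T$ which may
shrink with $r$. The functors which we apply below end with an ordinary or
exceptional restriction to $T$, and are \'etale local. Applied level by level,
they take exact sequences of germs to distinguished triangles of $\ell$-adic
complexes on $T$.

For a finite set $J$, define a complex on $B_d^\circ\times\A^J$ by
$$
\CF^\lambda_{d,J} = \VV_\lambda\o\bigotimes_{i\in J}\LL(x_i)[1] .
$$

\begin{corollary} \label{factor}
Let $d=a+c_1+\dots+c_p$ and $J=J_0\sqcup\dots\sqcup J_p$. In
$B_a\times\prod B_{c_j}\times\A^J$, let $T$ be the locus where all the
polynomials $f_j$ vanish, and where, for $j\ge1$, we have $h_j=(x-z_j)^{c_j}$ and
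$x_i=z_j$ for $i\in J_j$. Here, the points $z_j$ are required to be distinct from
one another, from the roots of $h_0$, and from the points $x_i$, $i\in J_0$.

The product map is \'etale along $T$, and the germ of the pullback of
$\CF^\lambda_{d,J}$ has a finite filtration with quotients
$$
\CF^\mu_{a,J_0}\boxtimes\CF^{\nu_1}_{c_1,J_1}\boxtimes\dots\boxtimes
\CF^{\nu_p}_{c_p,J_p} , \qquad l(\mu)\ge l(\lambda)-2(d-a) .
$$
If $\lambda=0$, there is a single quotient, with $\mu=\nu_j=0$, and the
isomorphism is canonical and associative.
\end{corollary}
\begin{proof}
The factors $\LL(x_i)$ are handled by \eqref{local}. For $\VV_\lambda$, remove
the points $z_j$ with $c_j>0$ one at a time, using Lemma~\ref{split}. At each
step, the structure group is reduced to an extension of $\SP(V_1)\times\SP(V_2)$
by a unipotent group. A representation of this group has a filtration whose
quotients are irreducible representations of $\SP(V_1)\times\SP(V_2)$. The bound
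on $l(\mu)$ holds because restriction from $\SP(2g)$ to $\SP(2g-2)$ removes two
horizontal strips from a partition.
\end{proof}

\section{The stratification of the split locus}

Let $S_d\cong\A^d$ be the locus $f=0$ in $B_d$, and let $i$ and $j$ be the
inclusions of $S_d\times\A^n$ and $B_d^\circ\times\A^n$ in $B_d\times\A^n$.
Define
$$
\CK^\lambda_{d,n} = i^*Rj_*\CF^\lambda_{d,n} .
$$
By Lemma~\ref{contraction}, applied to $B_d\times\A^n$ and to $S_d\times\A^n$, we
have an $\SS_n$-equivariant isomorphism
\begin{equation} \label{global}
R\Gamma(S_d\times\A^n,\CK^\lambda_{d,n}) \cong
R\Gamma(B_d^\circ,\VV_\lambda\o\EE^{\o n}) , \qquad d\ge1 .
\end{equation}
For $d=0$, the left-hand side is the sign representation, in degree $-n$.

Our inductions require auxiliary points $z_1,\dots,z_m$. Let
$X_{d,n,m}=S_d\times\A^n\times\Conf_m$, and denote the pullback of
$\CK^\lambda_{d,n}$ to this space by $\CK^\lambda$. Let
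$U_{d,n,m}\subset X_{d,n,m}$ be the open subset where the roots of $h$ have
multiplicity at most $2$, and where none of the points $z_j$ is a root of $h$ or
one of the points $x_i$.

Given a point of $X_{d,n,m}$, let $z_{m+1},\dots,z_{m+p}$ be the roots of
multiplicity at least $3$ which are not among $z_1,\dots,z_m$. For $j\le m+p$,
let $c_j$ be the multiplicity of $z_j$ in $h$, and let $J_j=\{i\mid x_i=z_j\}$.
Put $b=\sum c_j$ and $n'=n-\sum|J_j|$. We stratify $X_{d,n,m}$ by the pairs
$(c_j,J_j)$, the last $p$ of which are taken without order. The open stratum is
$U_{d,n,m}$. On passing to the boundary of a stratum, $(b-n',-p)$ increases
lexicographically, so the strata are grouped into an $\SS_n$-invariant filtration
by closed subsets. Each stratum is the image of a map
$$
\tau : U_{d-b,n',m+p} \to X_{d,n,m} ,
$$
and is, up to universal homeomorphism, the quotient of $U_{d-b,n',m+p}$ by a
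finite group which freely permutes some of the last $p$ points. The cohomology of
$\CK^\lambda$ with supports in the stratum is the invariant part of
$H^*(U_{d-b,n',m+p},\tau^!\CK^\lambda)$.

\begin{lemma} \label{strata}
Over $\Fbar$ or $\Qbar$, for every stratum other than the open one,
$\tau^!\CK^\lambda$ is a finite iterated extension of complexes $\CK^\mu[-s]$,
with
$$
l(\mu)\ge l(\lambda)-2b , \qquad s\ge1+b/3 .
$$
If $\lambda=0$, then $\tau^!\CK^0\cong\CK^0\o M$, where $M$ is a constant complex
in degrees at least $1+b/3$ which depends only on the pairs $(c_j,J_j)$.
\end{lemma}
\begin{proof}
The complex $\CF^\nu_{c,J}[3c]$ is perverse, being a summand of the finite direct
image of a shifted lisse sheaf on a smooth variety, namely a fibre power of the
affine curve. The functor $Rj_*$ is left exact for the perverse $t$-structure,
and restriction to a hypersurface lowers perverse degrees by at most one
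\cite[\S4.1]{BBD}. Since $S_c$ is cut out by $2c$ equations, we have
$\CK^\nu_{c,J}[c]\in{}^pD^{\ge0}$.

Suppose that $(c,J)\ne(0,\emptyset)$, and let $\delta:\A^1\to S_c\times\A^J$ be
the map $z\mapsto((x-z)^c,z,\dots,z)$. It is finite and radicial, so
$\delta^!\CK^\nu_{c,J}[c]$ lies in ${}^pD^{\ge0}(\A^1)$. Being equivariant under
translations, $\delta^!\CK^\nu_{c,J}$ is thus a constant complex in degrees at
least $c-1$.

Now apply Corollary~\ref{factor}, and the K\"unneth formulas for $Rj_*$ and for
exceptional inverse images. Each point $z_j$ with $j>m$ contributes a constant
factor in degrees at least $c_j-1\ge1+c_j/3$. A point with $j\le m$ and
$(c_j,J_j)\ne(0,\emptyset)$ contributes a constant factor in degrees at least
$c_j+1$, since we must take a further exceptional inverse image along the
diagonal of $\A^2$. There is at least one point of these two kinds.
\end{proof}

The complexes $\CK^\lambda$ are defined separately over each of the three bases,
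and their formation need not commute with base change. On the open stratum, it
does.

\begin{proposition} \label{good}
For $k=\Fbar$ and $k=\Qbar$, the restriction map
$$
R\Gamma(U_{d,n,m}\o R,\CK^\lambda) \to R\Gamma(U_{d,n,m}\o k,\CK^\lambda)
$$
is an isomorphism.
\end{proposition}
\begin{proof}
Fix a pattern of coincidences among the roots of $h$ and the points $x_i$. Say
that they occupy $p$ distinct places, the $j$th of which carries $c_j\le2$ roots
and the points indexed by $J_j$. We claim that the pullback of $\CK^\lambda$ to
$\Conf_p\o R$ has lisse cohomology sheaves, and commutes with base change to $k$.

By Corollary~\ref{factor}, it suffices to consider the direct image of
$\boxtimes_j\,\CF^{\nu_j}_{c_j,J_j}$ on $\prod(B_{c_j}\times\A^{J_j})$, pulled
back to $\A^p$ by the maps $\delta$. By translation invariance and
Lemma~\ref{contraction}, this is the pullback from the base of the derived direct
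image of a shifted lisse sheaf on $\prod B_{c_j}^\circ$. This sheaf descends to
the quotient by the unipotent radicals of the groups $G_{c_j}$. By
\eqref{quotients}, the quotient is a product of copies of $\Gm$ and of a
$\Gm$-torsor over $\CM_{1,2}$. Using a $\PP^1$-bundle over $\overline{\CM}_{1,2}$,
we see that it is the complement of a relative normal crossings divisor in a
smooth proper Deligne--Mumford stack over $R$.

On such a complement, every lisse sheaf is tamely ramified along the divisor,
because $R$ has generic characteristic $0$. By Abhyankar's lemma, its derived
direct image on the compactification is lisse along the strata, is locally
acyclic, and commutes with base change \cite[Th.~finitude, Appendice]{SGA}. Its
cohomology is therefore the same over $R$, $\Fbar$ and $\Qbar$. This proves the
claim.

Now order the roots of $h$, and pass to the Fulton--MacPherson compactification
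\cite{FMac} of the space of $d+n+m$ distinct points of $\PP^1\setminus\{\infty\}$.
This gives a proper, generically finite morphism
$\rho:\widetilde{U}\to U_{d,n,m}$ of smooth $R$-schemes, where $\widetilde{U}$ is
an open union of strata of a relative normal crossings divisor in a smooth proper
$R$-scheme. By the trace map, $\CK^\lambda$ is a summand of
$R\rho_*\rho^*\CK^\lambda$. By the claim, $\rho^*\CK^\lambda$ is lisse along the
strata of $\widetilde{U}$. Induction on the support shows that it lies in the
triangulated category generated by derived direct images of lisse sheaves on
strata. For each of these, restriction to the fibres is an isomorphism on
cohomology, by the previous paragraph.
\end{proof}

\section{The comparison of the two characteristics}

\subsection*{Characteristic zero}
Over $\C$, the space $B_d^\circ$ is the product of $\A^d$ with the space of monic
squarefree polynomials $\Delta$ of degree $2d$, and is a classifying space for the
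braid group $\beta_{2d}$. In general, $\beta_N$ acts on the first homology of the
double cover of the plane branched at $N$ points, preserving its intersection
form. Let $V_\lambda(N)$ be the traceless part of the Schur functor
$\Schur^\lambda$ of this representation. We use the following two results:
\begin{enumerate}
\item the map $H_i(\beta_N,V_\lambda(N))\to H_i(\beta_{N+1},V_\lambda(N+1))$ is
bijective if $i\le(N-35)/34$ \cite[Theorem~1.4 and Proposition~1.5]{MPPR};
\item the stable value of these groups is zero if $i<|\lambda|/4$
\cite[Theorem~7.0.2]{BDPW}.
\end{enumerate}
Denote the dual of $V_\lambda(2d)$ by $\EE_\lambda$.

To pass between the various coefficients, let $L$ be a vector space of dimension
$l(\lambda)$, and consider
$$
\CA_0=\Sym(\VV\o L) \subset \CA=\Sym(\EE\o L) .
$$
Let $I$ be the ideal generated by the quadrics $\omega\o\Lambda^2L$, where
$\omega\in\Lambda^2\VV$ is the symplectic form. The multiplicity spaces of
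$\Schur^\lambda L$ in $\CA_0$, $\CA$, $\CA_0/I$ and $\CA/I$ are
$\Schur^\lambda\VV$, $\Schur^\lambda\EE$, $\VV_\lambda$ and $\EE_\lambda$. The
relative de Rham complex $\CA\o\Lambda^\bullet L$ is a resolution of $\CA_0$, and
remains one modulo $I$. Over any base, we obtain resolutions
\begin{equation} \label{resolve}
\Schur^\lambda\VV \to \Bigl( \bigoplus\Schur^\mu\EE \Bigr)_{k\ge0} , \qquad
\VV_\lambda \to \Bigl( \bigoplus\EE_\mu \Bigr)_{k\ge0} ,
\end{equation}
whose $k$th terms involve only partitions $\mu\subset\lambda$ with
$|\mu|=|\lambda|-k$.

\begin{lemma} \label{zero}
Let $d>l(\lambda)$. In characteristic $0$, we have
$H^i(B_d^\circ,\VV_\lambda)=0$ for $i<l(\lambda)/17-1$, and the restriction map
$R\Gamma(\beta_{2d+2},\Schur^\lambda\EE)\to R\Gamma(\beta_{2d},\Schur^\lambda\EE)$
is $(d/17-2)$-connected.
\end{lemma}
\begin{proof}
The first statement follows from (1), (2) and \eqref{resolve}. For the second, put
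$l=l(\lambda)$ and $g=d-1$. In a symplectic space of dimension $2g$, the isotropic
$l$-tuples of rank $r$ form a variety of dimension $r(2g-r+l)-\binom{r}{2}$. As
$l\le g$, this is largest when $r=l$, so the quadrics generating $I$ form a regular
sequence. Thus $I^k/I^{k+1}\cong\Sym^k(\Lambda^2L)\o\CA/I$, compatibly with
restriction from $d+1$ to $d$. This gives a finite filtration of
$\Schur^\lambda\EE$, to whose quotients (1) applies.
\end{proof}

\subsection*{Partitions with many rows}

\begin{proposition} \label{long}
Over $\Fbar$, we have $H^i(B_d^\circ,\VV_\lambda)=0$ for $i<l(\lambda)/17-1$.
\end{proposition}
\begin{proof}
Write $t(\lambda)=l(\lambda)/17-1$. For the complexes $\CK^\mu[-s]$ of
Lemma~\ref{strata}, we have
\begin{equation} \label{gain}
t(\mu)+s \ge t(\lambda)-2b/17+1+b/3 \ge t(\lambda)+1 .
\end{equation}

We first show, in characteristic $0$ and by induction on $d$, that
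$H^i(U_{d,0,m},\CK^\lambda)=0$ for $i<t(\lambda)$ and all $m$. This is clear for
$d=0$. For $d\ge1$, the cohomology of $X_{d,0,m}$ vanishes below $t(\lambda)$, by
\eqref{global} and Lemma~\ref{zero}. The cohomology with supports in the complement
of $U_{d,0,m}$ vanishes below $t(\lambda)+1$, by \eqref{gain} and the induction
hypothesis. The long exact sequence of the pair completes the induction.

By Proposition~\ref{good}, the same vanishing holds for all the spaces $U_{d,0,m}$
over $\Fbar$. Applying Lemma~\ref{strata} and \eqref{gain} over $\Fbar$, we see that
no stratum of $X_{d,0,0}=S_d$ contributes below degree $t(\lambda)$. We conclude by
\eqref{global}.
\end{proof}

\subsection*{Partitions with few rows}
We now use only the complexes $\CK^0$, and the partition $\lambda$ enters through
the action of $\SS_n$, $n=|\lambda|$. We define stabilization maps
$$
\sigma : R\Gamma(X_{d+1,n,m},\CK^0) \to R\Gamma(X_{d,n,m},\CK^0) .
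$$
Let $X_{d,n,m}'$ be the pullback of $X_{d,n,m}\subset\A^{d+n+m}$ to the strict
henselization at the origin. By Lemma~\ref{contraction}, passing from $X_{d,n,m}$
to $X'_{d,n,m}$ does not change the cohomology of $\CK^0$, with or without supports
in a union of strata. Let $\alpha:X'_{d,n,m}\to X_{d+1,n,m}$ be multiplication of
$h$ by $x-1$. By Corollary~\ref{factor},
$$
\alpha^*\CK^0 \cong \CK^0 \o R\Gamma(B_1^\circ,\Ql) .
$$
Here, the K\"unneth formula holds over any base, since the complement of
$B_1^\circ$ in $B_1$ is a smooth divisor. Restriction to a fixed $\Z$-point of
$B_1^\circ$ gives a morphism $\alpha^*\CK^0\to\CK^0$, and $\sigma$ is the resulting
pullback map.

The inverse image under $\alpha$ of a stratum is the stratum with the same pairs
$(c_j,J_j)$. Thus $\sigma$ is also defined on $U_{d,n,m}$ and on cohomology with
supports in each stratum, and commutes with the long exact sequences. By the
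associativity in Corollary~\ref{factor}, it acts on the cohomology of
$\tau^!\CK^0\cong\CK^0\o M$ as $\sigma\o1$. To include strata which are absent for
$d$, we allow $d=-1$, when the target of $\sigma$ is zero.

The definition of $\sigma$ makes sense with finite coefficients over any strictly
henselian base on which $\ell$ is invertible, and is natural in the base. Hence
$\sigma$ commutes with $\spe$, and with the isomorphisms of Proposition~\ref{good}.
Over $\C$, it adjoins two fixed branch points near $1$ to a configuration in a small
disc around $0$, so under \eqref{global} it is restriction from $\beta_{2d+2}$ to
$\beta_{2d}$.

\begin{proposition} \label{short}
Let $t(d,\lambda)=\min\bigl(d/17,\,d/3-l(\lambda)\bigr)-2$. Over both $\Qbar$ and
$\Fbar$, and for both $X_{d,n,m}$ and $U_{d,n,m}$, the map $\sigma$ is
$t(d,\lambda)$-connected on the $\lambda$-isotypic component.
\end{proposition}
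\begin{proof}
Consider $X_{d,n,m}$ in characteristic $0$. By the K\"unneth formula, we may take
$m=0$. If $d>l(\lambda)$, the statement is Lemma~\ref{zero}. If
$1\le d\le l(\lambda)$, then $t(d,\lambda)<0$ and there is no cohomology in negative
degrees. If $d\le0$, then $t(d,\lambda)<-l(\lambda)$, and the isotypic components
vanish below degree $-l(\lambda)$.

Next, consider an $\SS_n$-orbit of strata other than the open one. By Frobenius
reciprocity, the $\lambda$-isotypic part of its cohomology with supports involves
only those representations $\mu$ of $\SS_{n'}$ with $\mu\subset\lambda$. For these,
and for $s\ge1+b/3$, we have
$$
t(d-b,\mu)+s \ge t(d,\lambda)+1 .
$$
By Lemma~\ref{strata}, the statement for $U_{d-b,n',m+p}$ therefore implies that
$\sigma$ is $(t(d,\lambda)+1)$-connected on this orbit, in either characteristic.

In characteristic $0$, the statement for $U_{d,n,m}$ now follows from that for
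$X_{d,n,m}$, by induction on $d+n$ and the long exact sequence of the pair.
Proposition~\ref{good} transfers it to all the spaces $U_{d,n,m}$ over $\Fbar$.
Finally, over $\Fbar$, the map $\sigma$ is $t(d,\lambda)$-connected on every orbit of
strata of $X_{d,n,m}$, and hence on $X_{d,n,m}$.
\end{proof}

\begin{corollary} \label{Bd}
For every $\lambda$, the map $\spe$ on $H^*(B_d^\circ,\VV_\lambda)$ is
$(d/68-3)$-connected.
\end{corollary}
\begin{proof}
If $l(\lambda)\ge d/4$, both sides vanish below degree $d/68-1$, by Lemma~\ref{zero}
and Proposition~\ref{long}. Suppose that $l(\lambda)\le d/4$, and let
$\mu\subset\lambda$. For all $D\ge d$, we have $t(D,\mu)\ge d/17-2$. By
Proposition~\ref{short}, the iterated stabilization
$$
H^i(B_D^\circ,\Schur^\mu\EE) \to H^i(B_d^\circ,\Schur^\mu\EE)
$$
is bijective for $i<d/17-3$, in both characteristics. For large $D$, the map $\spe$
is bijective on the left-hand side, by Lemma~\ref{sieve}. It is therefore
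$(d/17-3)$-connected for $\Schur^\mu\EE$ on $B_d^\circ$. By \eqref{resolve}, the same
holds for $\Schur^\lambda\VV$, and for its summand $\VV_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t=g/68-3$, and call a smooth stack over $\CH_g$ \emph{good} if $\spe$ is
$t$-connected on it for all $\lambda$. By Corollary~\ref{Bd}, $B_{g+1}^\circ$ is good.
If $\widetilde{Y}\to Y$ is a $\Gm$-torsor and $\widetilde{Y}$ is good, the Gysin
triangle $R\Gamma(Y)[-2]\to R\Gamma(Y)\to R\Gamma(\widetilde{Y})$ shows, by induction
on the degree, that $Y$ is good. Thus $\CH_{g,1}\setminus\CW_g$ is good, by
\eqref{quotients}.

Let $P_g$ be the space of equations $y^2+hy=f$ with $f$ monic of degree $2g+1$ and
$\deg h\le g$, and let $P_g^\circ$ be the open subset of smooth curves. It is a torsor
over $\CW_g$ under an extension of $\Gm$ by a split unipotent group. In particular,
$\CW_g$ is smooth over $R$.

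Let $\pi:\CH_{g,1}\to\CH_g$ be the universal curve. The line bundle
$\omega_\pi(\CW_g)$ has degree $4g$ on the fibres, and is trivial on $\CW_g\o\Qbar$.
Since $H^2(\CW_g\o\Rbar)=H^2(\CW_g\o\Qbar)$, its first Chern class lifts to a relative
class $\theta\in H^2(\CH_{g,1}\o\Rbar,\CW_g\o\Rbar)$. The map
$\gamma\mapsto\frac{1}{4g}\pi_*(\theta\cup\gamma)$ is a retraction of
$$
H^*(\CH_g,\VV_\lambda) \to H^*(\CH_{g,1}\setminus\CW_g,\VV_\lambda) ,
$$
and commutes with $\spe$. Hence $\CH_g$ is good.

The higher direct images for the $n$th fibre power of $\pi$ are sums of tensor powers
of $\VV$, so this fibre power is good. Its diagonal strata are stacks $\CH_{g,n'}$,
which enter the cohomology with a shift of $2(n-n')$. By induction on $n$, the open
stratum $\CH_{g,n}$ is good.
\end{proof}

\begin{corollary} \label{Pg}
Over $\Fbar$, we have $H^i(P_g^\circ,\VV_\lambda)=0$ for
$i<\min(|\lambda|/4,\,g/68-6)$.
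\end{corollary}
\begin{proof}
By the Gysin sequence of $\CW_g\subset\CH_{g,1}$, the map $\spe$ is $(t-2)$-connected
on $\CW_g$, and hence on $P_g^\circ$. Over $\C$, the space $P_g^\circ$ is a
classifying space for $\beta_{2g+1}$, and (1) and (2) apply.
\end{proof}

\section{The ratios conjecture in even characteristic}

Let $q$ be a power of $2$, and let $g\ge1$. Each separable quadratic extension of
$\F_q(x)$ of genus $g$ which is ramified at $\infty$ is given by $q^{g+1}/2$ points of
$P_g^\circ(\F_q)$. Write $\<\ \>_g$ for the average over these extensions. To an
equation in $P_g(\F_q)$, attach the completely multiplicative function $\chi$ on monic
polynomials such that, for $P$ prime, $1+\chi(P)$ is the number of solutions $y$ modulo
$P$. For a smooth curve,
$$
Z(v) = \sum_D \chi(D)\,(q^{-1/2}v)^{\deg D} = \det(1-v\Theta) ,
$$
where $\Theta$ is the unitarized Frobenius. Thus
$L(\frac12+\alpha,\chi)=Z(q^{-\alpha})$. Fix $r,s\ge0$, write $|P|=q^{\deg P}$, and
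define
\begin{align*}
Q(\mathbf{v},\mathbf{w}) &= \prod_{i=1}^r Z(v_i) \Big/ \prod_{j=1}^s Z(w_j) , \\
Q_\infty(\mathbf{v},\mathbf{w}) &= \prod_P \Biggl( \frac{1}{|P|+1} +
\frac{|P|}{2(|P|+1)} \sum_\pm
\frac{\prod_j\bigl(1\pm|P|^{-1/2}w_j^{\deg P}\bigr)}
{\prod_i\bigl(1\pm|P|^{-1/2}v_i^{\deg P}\bigr)} \Biggr) .
\end{align*}

The main term in the next theorem is the one predicted by the recipe of Conrey, Farmer
and Zirnbauer \cite{CFZ}, which MacMillan \cite{MacMillan} adapted to even $q$. For the
mean value of a single $L$-function in even characteristic, see Chen \cite{Chen} and Bae
and Jung \cite{BJ}. Our deduction from cohomological vanishing follows the pattern of
\cite{BDPW} and \cite{Wang}, where $q$ is odd.

\begin{theorem} \label{ratios}
Let $\delta>0$ and $\kappa=1/(1000(r+1))$. If $q$ is a sufficiently large power of $2$,
in terms of $r$, $s$ and $\delta$, then $Q_\infty$ is meromorphic for
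$|v_i|,|w_j|<q^{1/100}$, and
$$
\<Q(\mathbf{v},\mathbf{w})\>_g = \sum_{\eps\in\{\pm1\}^r}
Q_\infty(v_1^{\eps_1},\dots,v_r^{\eps_r},\mathbf{w}) \prod_{i=1}^r v_i^{g(1-\eps_i)}
+ O(q^{-g/200})
$$
as $g\to\infty$, uniformly for $q^{-\kappa}\le|v_i|\le q^\kappa$ and
$|w_j|\le q^{-\delta}$.
\end{theorem}

The exponent in the error term is independent of $r$, $s$ and $\delta$, because the range
in Theorem~\ref{main} is independent of $\lambda$. As in \cite{Wang}, we obtain no result
for small $q$, or for denominators which approach the critical line.

Below, $C$ denotes a constant depending only on $r$ and $s$, whose value may change. We
call $\lambda$ a \emph{hook partition} if $\lambda_{s+1}\le r$. In odd characteristic,
Betti numbers are bounded by counting cells in configuration spaces; here we need a
substitute.

\begin{lemma} \label{Betti}
For a hook partition $\lambda$, the total dimension of
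$H_c^*(P_g^\circ\o\Fbar,\VV_\lambda)$ is at most $C^{g+|\lambda|}$.
\end{lemma}
\begin{proof}
We use Katz's bound \cite[Theorem~12]{Katz}. On a subscheme of $\A^N$ defined by $m$
equations, the Artin--Schreier sheaf of a polynomial has total compactly supported Betti
number at most $3(e+2)^{N+m}$, if the equations and the polynomial have degree at most
$e$.

The sheaf $\VV_\lambda$ is a summand of a tensor product of $r$ exterior and $s$ symmetric
powers of $\VV$, of total degree $|\lambda|$. On $P_g^\circ$, we have
$\VV[-1]=R\Gamma_c(\A^1,\LL)$, where $\LL$ is the Artin--Schreier sheaf of $f/h^2$ on
$h\ne0$. For a monic polynomial $p$ of degree $a$, let $\Tr_p$ be the trace on
$\Fbar[x]/(p)$. By the K\"unneth formula, $\Lambda^a\VV[-a]$ is the compactly supported
cohomology of the space of $p$ prime to $h$, with coefficients in the Artin--Schreier sheaf
of $\Tr_p(f/h^2)$. To obtain $\Sym^a\VV[-a]$, we restrict to squarefree $p$ and twist by the
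sign local system. Up to a shift by $a$, the latter is the compactly supported cohomology of
the torus of units $t$ modulo $p$, with coefficients in the Artin--Schreier sheaf of
$\Tr_p(t)$.

Fix the degree of $h$, which takes $g+1$ values, and invert its leading coefficient. The
curve is smooth if and only if $(f')^2+f\,(h')^2$ is a unit modulo $h$. The other conditions
are that $h$, and where required $p'$ and $t$, be units modulo $p$. We impose each condition
by adjoining the coefficients of the reduced inverse and of the corresponding quotient as new
variables. Likewise, $\Tr_p(t)$ is the coefficient of $x^{a-1}$ in the remainder of $p't$
modulo $p$. All the new variables are uniquely determined. We arrive at the Artin--Schreier
sheaf of a linear function, on a scheme defined by at most $C(g+|\lambda|)$ equations of
degree at most $4$, in at most $C(g+|\lambda|)$ variables.
\end{proof}

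Let $\<\ \>_\infty$ be the expectation in the model where the values $\chi(P)$ are
independent, equal to $0$ with probability $1/(|P|+1)$, and otherwise equal to $\pm1$ with
equal probability. The coefficients of $Z(v)$ are, up to sign, the elementary symmetric
functions $e_k$ of $\Theta$, so $\<\ \>_\infty$ is a linear form on symmetric functions. As
power series, $\<Q\>_\infty=Q_\infty$.

Let $\ch_\lambda=\det(e_{\lambda'_i-i+j}-e_{\lambda'_i-i-j})$ be the universal symplectic
character \cite{KT}, where $\lambda'$ is the conjugate partition. It is the character of
$\VV_\lambda$ when $l(\lambda)\le g$.

\begin{proposition} \label{traces}
If $\lambda$ is a hook partition of size $n$, and $l(\lambda)\le g$, then
$$
|\<\ch_\lambda\>_\infty| \le C^nq^{3-n/68} , \qquad
|\<\ch_\lambda\>_g-\<\ch_\lambda\>_\infty| \le C^{g+n}q^{3-g/136} .
$$
\end{proposition}
\begin{proof}
Let $\Sigma_g(D)$ and $\Sigma^\circ_g(D)$ be the sums of $\chi(D)$ over $P_g(\F_q)$ and
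$P_g^\circ(\F_q)$. Every equation in $P_g$ comes from a smooth one by a unique substitution
$y=cy'+v$, which replaces $\chi(P)$ by $0$ for $P\mid c$. By M\"obius inversion,
$$
\Sigma_g^\circ(D) = \sum_{(c,D)=1,\ \deg c\le g} \mu(c)\,|c|\,\Sigma_{g-\deg c}(D) .
$$
If $\deg D\le g$, the pair $(h,f)$ is equidistributed modulo $D$. Thus $\Sigma_g(D)$ equals
$q^{3g+2}\prod_{P\mid D}(1-|P|^{-1})$ if $D$ is a square, and vanishes otherwise. Bounding
the terms with $\deg c>g-\deg D$ trivially, we find that
$$
\<\chi(D)\>_g = \<\chi(D)\>_\infty + O(q^{\deg D-g}) ,
$$
with an absolute implied constant. For a monomial in the $e_k$ of weight at most $n\le g$,
the two averages therefore differ by $O(q^{3n/2-g})$. Since $\lambda'_i\le s$ for $i>r$, the
determinant defining $\ch_\lambda$ expands into at most $C^n$ such monomials. Hence
\begin{equation} \label{small}
|\<\ch_\lambda\>_g-\<\ch_\lambda\>_\infty| \le C^nq^{-g/4} , \qquad n\le g/2 .
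\end{equation}
On the other hand, Corollary~\ref{Pg}, Lemma~\ref{Betti}, Poincar\'e duality, the trace
formula and Deligne's bound on weights \cite{Deligne} give
\begin{equation} \label{large}
|\<\ch_\lambda\>_g| \le C^{g+n}q^{3-g/136} , \qquad n\ge g/2 .
\end{equation}
The first assertion follows on taking $g=2n$ in \eqref{small} and \eqref{large}. The second
follows from \eqref{small} if $n\le g/2$, and from \eqref{large} and the first assertion
otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratios}]
Implied constants may now depend on $q$. Littlewood's identity for the characters
$\ch_\lambda$, applied to the difference of the alphabets $\mathbf{w}$ and $\mathbf{v}$,
reads
\begin{equation} \label{Littlewood}
\frac{\prod_{i\le i'}(1-v_iv_{i'})\prod_{j<j'}(1-w_jw_{j'})}{\prod_{i,j}(1-v_iw_j)} \,
Q(\mathbf{v},\mathbf{w}) = \sum_\lambda \ch_\lambda \, s_\lambda[\mathbf{w}-\mathbf{v}] .
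\end{equation}
Only hook partitions occur, and the coefficients of the Schur functions of degree $n$ have
total absolute value at most $(r+s)^n$. Applying $\<\ \>_\infty$ and
Proposition~\ref{traces}, we obtain the meromorphic continuation of $Q_\infty$. Let
$$
\Pi = \prod_{i<i'}(v_{i'}-v_i)\prod_{i\le i'}(1-v_iv_{i'}) .
$$
The same argument shows that the coefficient of
$\mathbf{v}^{\mathbf{a}}\mathbf{w}^{\mathbf{b}}$ in $\Pi Q_\infty$ is
\begin{equation} \label{tail}
O\bigl( C^{|\mathbf{a}|+|\mathbf{b}|}q^{-|\mathbf{a}|/68} \bigr) .
\end{equation}

For a series $F(\mathbf{v},\mathbf{w})$, put
$$
F^\sharp = \sum_{\eps\in\{\pm1\}^r} F(v_1^{\eps_1},\dots,v_r^{\eps_r},\mathbf{w})
\prod_{i=1}^r \eps_i\,v_i^{(g+r)(1-\eps_i)} .
$$
The main term of the theorem is $(\Pi Q_\infty)^\sharp/\Pi$. By the functional equation
$Z(v)=v^{2g}Z(1/v)$, we have $Q=F^\sharp/\Pi$, where $F$ is the sum of the terms of $\Pi Q$
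in which all $a_i<g+r$. The error term is therefore $G^\sharp/\Pi$, where
$G=\<F\>_g-\Pi Q_\infty$.

If some $a_i\ge g+r$, the coefficient of $\mathbf{v}^{\mathbf{a}}\mathbf{w}^{\mathbf{b}}$ in
$G$ is bounded by \eqref{tail}. We claim that otherwise it is
$O(C^{g+|\mathbf{b}|}q^{-g/136})$. By \eqref{Littlewood} with $s=0$, the coefficient in
$\Pi Q$ is either zero or
$$
\pm\ch_\alpha\,\ch_{(b_1)}\cdots\ch_{(b_s)} , \qquad
\alpha_1\le r , \quad l(\alpha)\le g , \quad |\alpha|=|\mathbf{a}|-\tbinom{r}{2} .
$$
By the symplectic Pieri rule, each factor $\ch_{(b_j)}$ removes one horizontal strip and adds
another. On $\SP(2g)$, the product is thus a sum of characters of hook partitions $\lambda$
with $|l(\lambda)-l(\alpha)|\le s$ and $|\lambda|\le rg+|\mathbf{b}|$. Comparing dimensions,
there are at most $C^{g+|\mathbf{b}|}$ of them. If $l(\alpha)\le g-s$, the same decomposition
holds for universal characters, and the claim follows from Proposition~\ref{traces}. If
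$l(\alpha)>g-s$, then $|\mathbf{a}|>g-s$ and every $|\lambda|>g-2s$. In this case, the two
averages separately satisfy the bound, by \eqref{tail} and Proposition~\ref{traces}.

On the torus $|v_i|=(i+1)q^\kappa$, we have $|\Pi|\ge1$. Summing the above estimates, for
large $q$ and $|w_j|\le q^{-\delta}$, we find that
$$
G^\sharp/\Pi = O\bigl( C^gq^{-g/136+2r\kappa g} \bigr) = O(q^{-g/200})
$$
on this torus. The function $G^\sharp\prod v_i^{-g-r}$ is alternating under permutations and
inversions of the $v_i$. Hence $(G^\sharp/\Pi)\prod v_i^{-g}$ is holomorphic and invariant
under inversions, and the maximum principle extends the bound to
$q^{-\kappa}\le|v_i|\le q^\kappa$.
\end{proof}

\end{document}
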